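# Compact embeddings on infinite metric graphs via Dini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düfel, Kennedy, Mugnolo, Plümer and Täufer proved that a closed subspace of $H^1$ of an infinite metric graph embeds compactly in $L^2$ if and only if its unit ball has uniformly small tails. We show that this is Dini's theorem on the weakly compact unit ball. One pointwise bound and one chain of equivalences prove both directions at once. We also shorten the proof of their main application, the spectral transition on diagonal combs. As a by-product, we show that the Neumann Laplacian on the critical comb has spectrum $[1/8,\infty)$, which answers a question in their paper.

## 1. Results and earlier proofs

A metric graph $G$ consists of finitely or countably many intervals $e$, of lengths $\ell_e\in(0,\infty)$, glued at their endpoints. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(G)$. The Hilbert space $H^1(G)$ consists of the continuous functions that are $H^1$ on each edge and satisfy
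$$\|f\|_{H^1}^2:=\|f\|^2+\|f'\|^2<\infty .$$

The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 3.1]). *Let $G$ be a locally finite, connected metric graph and let $K$ be a closed subspace of $H^1(G)$. The embedding $K\hookrightarrow L^2(G)$ is compact if and only if the following holds:*

**(T)** *For every $\varepsilon>0$ there is a finite subgraph $F$ such that $\|f\|_{L^2(G\setminus F)}\le\varepsilon$ for all $f\in K$ with $\|f\|_{H^1}\le1$.*

Its main application concerns the *diagonal comb* $G_\alpha$, where $\alpha>0$. Put $a_n=n^{-\alpha}$. The comb consists of the shaft $(0,1]$ and, for each $n\ge1$, a tooth $e_n$ of length $a_n$ attached at the point $a_n$. Its volume is finite exactly when $\alpha>1$. The Neumann Laplacian $H_\alpha$ is the self-adjoint operator associated with the form $\|f'\|^2$ on $H^1(G_\alpha)$.

**Theorem 2** ([1, Theorem 3.4]).

1. *If $\alpha>1/2$, then $H^1(G_\alpha)$ embeds compactly in $L^2(G_\alpha)$, so $H_\alpha$ has purely discrete spectrum.*
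2. *If $\alpha\le1/2$, then there is an $L^2$-orthonormal sequence that is bounded in $H^1(G_\alpha)$, and $H_\alpha$ has nonempty essential spectrum.*
3. *For every $\alpha>0$, the space of $H^1$-functions vanishing at the end $0$ and at the tips of all teeth embeds compactly in $L^2(G_\alpha)$, so the associated Laplacian has purely discrete spectrum.*

### Earlier proofs

The proof of sufficiency in Theorem 1 given in [1] doubles the edges of a finite subgraph and unrolls it along an Eulerian walk. It then estimates translates along the walk, constructs an averaging projection, and applies a total boundedness lemma of Hanche-Olsen and Holden [2]. Necessity is proved separately, with an $\varepsilon$-net.

The shortest alternative I know is the folklore argument for unbounded domains, transferred to graphs. Written in full, it has three parts:

- A sup bound, a Hölder estimate and the Arzelà–Ascoli theorem give Rellich's theorem on finite subgraphs.
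- A diagonal argument, or approximation in operator norm, gives sufficiency.
- An $\varepsilon$-net gives necessity.

Theorem 2(2) is proved in [1] by constructing tent functions and counting the teeth under them. The computation is written out for $\alpha=1/2$, and the same functions are used for discrete combs in [5]. Theorem 2(3) is deduced from a result of Kostenko and Nicolussi [3] by attaching auxiliary trees to the leaves. Eigenvalue growth for $\alpha>1/2$ is studied in [4].

### What is new

**Theorem 1.** Our proof keeps only the sup bound from the folklore argument. It needs no equicontinuity or translation estimate, no approximating operators, no nets and no separate converse. It does not use the theorems of Rellich, Arzelà–Ascoli or Kolmogorov–Riesz.

The ingredients are classical. Viewing compactness as weak continuity of a quadratic form goes back to Hilbert. Passing from weak to $L^2$ convergence by dominated convergence is standard for reproducing kernel spaces [6, Section 4], and is used for Riesz–Kolmogorov criteria in [7]. The contribution is the observation that the two conditions in Theorem 1 are exactly the two conditions in Dini's theorem.

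**Theorem 2.** The powers $x^s$, familiar as near-extremals for Hardy's inequality, replace the tent functions and the counting. They treat all $\alpha\le1/2$ together. Part (3) reduces to an inequality on an interval. For part (1) we keep the pointwise estimate used in [1].

**The critical comb.** In [1, Remark 3.6] the authors ask for the bottom of the spectrum at $\alpha=1/2$. The same power functions lead to the answer, which to my knowledge is new.

**Theorem 3.** *The spectrum of $H_{1/2}$ is $[1/8,\infty)$.*

Section 2 contains the entire proof of the main theorem. No result of [1] is used anywhere below.

## 2. Proof of Theorem 1

Let $B$ be the closed unit ball of the Hilbert space $K$. Every sequence in $B$ has a subsequence converging weakly to a point of $B$. Call a function $q:B\to\mathbb R$ *weakly continuous* if $q(f_j)\to q(f)$ whenever $f_j\rightharpoonup f$ in $B$.

**Proof.** Enumerate the edges, and let $G_n$ be the union of the first $n$ (all of them, if there are fewer). For $f\in B$ put
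$$q_n(f)=\int_{G_n}|f|^2,\qquad q(f)=\int_G|f|^2 .$$
Then $q_n$ increases pointwise to $q$.

For points $x,y$ on an edge $e$ we have $|f(x)|\le|f(y)|+\int_e|f'|$. Averaging over $y$ and applying Cauchy–Schwarz gives
$$|f(x)|\le\big(\ell_e^{-1/2}+\ell_e^{1/2}\big)\,\|f\|_{H^1}.\tag{1}$$
So point evaluations are bounded linear functionals, and a weakly convergent sequence in $B$ converges pointwise and boundedly on $G_n$. By dominated convergence, each $q_n$ is weakly continuous. Therefore
$$
\begin{aligned}
\text{(T)}&\iff q_n\to q\text{ uniformly on }B\\
&\iff q\text{ is weakly continuous}\\
&\iff K\hookrightarrow L^2(G)\text{ is compact.}
\end{aligned}
$$
The first equivalence holds because every finite subgraph lies in some $G_n$. The second is Dini's theorem. For the third, $f_j\rightharpoonup f$ implies
$$\|f_j-f\|^2=q(f_j)-q(f)+o(1),$$
and a bounded operator between Hilbert spaces is compact exactly when it turns weak convergence into norm convergence. ∎

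For completeness, here is the form of Dini's theorem just used, with its usual proof.

**Dini's theorem.** *Suppose weakly continuous functions $q_n$ increase pointwise on $B$ to a finite limit $q$. Then $q$ is weakly continuous if and only if the convergence is uniform.*

Uniform limits preserve continuity. Conversely, suppose $q$ is weakly continuous and the convergence is not uniform. By monotonicity there are $\varepsilon>0$ and $f_n\in B$ with $(q-q_m)(f_n)\ge\varepsilon$ for all $n\ge m$. A weak subsequential limit $f$ then satisfies $(q-q_m)(f)\ge\varepsilon$ for every $m$, which contradicts pointwise convergence.

**Remark.** The proof uses neither connectedness nor local finiteness, and derivatives enter only through (1). It therefore applies unchanged to any closed subspace of $\bigoplus_eH^1(e)$, whatever the vertex conditions.

## 3. Proof of Theorem 2

We use a standard consequence of the spectral theorem. For a nonnegative self-adjoint operator $H$, the following are equivalent:

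- its form domain embeds compactly in the underlying Hilbert space;
- its resolvent is compact;
- its essential spectrum is empty;
- every spectral projection $\mathbf 1_{[0,\Lambda]}(H)$, $\Lambda<\infty$, has finite rank.

For real $z>1$ we write $\zeta(z)=\sum_{n\ge1}n^{-z}$. Comparison with an integral gives $\zeta(z)\ge1/(z-1)$.

Let $f\in H^1(G_\alpha)$. Its restriction $u$ to the shaft belongs to $H^1(0,1)$. Hence $u$ has a limit $u(0)$, and (1) on the interval $[0,1]$ gives $|u(0)|\le2\|f\|_{H^1}$. Let $r(p)$ be the distance from a point $p$ to the end $0$, so that $r\le2a_n$ on $e_n$. Cauchy–Schwarz along the path from $0$ to $p$ gives
$$|f(p)-u(0)|\le\sqrt{r(p)}\,\|f'\|.\tag{2}$$
If $u(0)\neq0$, it follows that $|f|\ge|u(0)|/2$ on all but finitely many teeth. Since $f\in L^2$, this forces $\sum a_n<\infty$. Thus
$$u(0)=0\qquad\text{whenever }\alpha\le1.\tag{3}$$

**Part (1).** For $\alpha>1/2$ we have $\int_{G_\alpha}r\le1+2\zeta(2\alpha)<\infty$. By (2) and (3), the unit ball of $H^1$ is dominated by $\sqrt r$ if $\alpha\le1$, and by $2+\sqrt r$ if $\alpha>1$. In either case the majorant is in $L^2$, so (T) holds.

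**Part (2).** Let
$$f_s=x^s\ \text{ on the shaft},\qquad f_s=a_n^s\ \text{ on the tooth }e_n.\tag{4}$$
Take $s>s_0:=\frac1{2\alpha}-\frac12$, and note that $s_0\ge1/2$. Then $f_s\in H^1(G_\alpha)$, with
$$\|f_s'\|^2=\frac{s^2}{2s-1},\qquad \|f_s\|^2=\frac1{2s+1}+\zeta\big(\alpha(2s+1)\big).$$
Since $\alpha\le1/2$,
$$\|f_s\|^2\ge\frac1{\alpha(2s+1)-1}\ge\frac2{2s-1}.$$
Hence $\|f_s'\|^2\le\frac{s^2}{2}\|f_s\|^2$, and $\|f_s\|\to\infty$ as $s\downarrow s_0$.

As $s\downarrow s_0$, the $L^2$-unit vectors $f_s/\|f_s\|$ therefore stay bounded in $H^1$. They tend to zero uniformly, because $0\le f_s\le1$. So their mass leaves every finite subgraph, and (T) fails.

By Theorem 1 the embedding is not compact. Thus the essential spectrum is nonempty and some $\mathbf 1_{[0,\Lambda]}(H_\alpha)$ has infinite rank. Any orthonormal sequence in its range has $H^1$-norms at most $\sqrt{1+\Lambda}$.

**Part (3).** The subspace is closed, because evaluation at $0$ and at each tip is bounded. If $f$ vanishes at an endpoint of an interval $I$, Cauchy–Schwarz gives
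$$\int_I|f|^2\le|I|^2\int_I|f'|^2 .$$
The complement of $F_N=[a_N,1]\cup e_1\cup\dots\cup e_N$ consists of $(0,a_N)$ and the remaining teeth. Each of these is such an interval, of length at most $a_N$. Summing gives $\|f\|_{L^2(G_\alpha\setminus F_N)}\le a_N\|f'\|$, so (T) holds. ∎

## 4. Proof of Theorem 3

In this section $a_n=n^{-1/2}$, $H=H_{1/2}$, and functions are complex-valued. We use Hardy's inequality [8, Theorem 327]:
$$\int_0^1\frac{|u|^2}{x^2}\,dx\le4\int_0^1|u'|^2\,dx\qquad\text{for }u\in H^1(0,1),\ u(0)=0 .$$

### There is no spectrum below 1/8

Let $f\in H^1(G_{1/2})$ have shaft restriction $u$. By (3), $u(0)=0$. Put $D_n=\int_{e_n}|f'|^2$. At height $t$ on the tooth $e_n$, for every $\eta>0$,
$$|f|^2\le\big(|u(a_n)|+\sqrt{tD_n}\big)^2\le(1+\eta)|u(a_n)|^2+(1+\eta^{-1})\,tD_n .$$
Take $\eta=a_n^2/15$ and integrate over $0\le t\le a_n$. Since $(a_n^2+15)/2\le8$, we obtain
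$$\int_{e_n}|f|^2\le m_n|u(a_n)|^2+8D_n,\qquad m_n:=a_n+\frac{a_n^3}{15}.\tag{5}$$

For $0<x\le1$ put $M(x)=1-x+\sum_{a_n\ge x}m_n$. By convexity of $t^{-1/2}$,
$$\sum_{n\le x^{-2}}n^{-1/2}\le\int_{1/2}^{x^{-2}+1/2}t^{-1/2}\,dt\le\frac2x+\frac x2-\sqrt2 .$$
Also $\sum a_n^3=\zeta(3/2)\le3$. Hence
$$M(x)\le\frac2x-\frac x2+\frac65-\sqrt2\le\frac2x .$$

Now use $|u(y)|^2\le2\int_0^y|uu'|$ and Tonelli's theorem, followed by Cauchy–Schwarz and Hardy's inequality:
$$\int_0^1|u|^2+\sum_nm_n|u(a_n)|^2\le2\int_0^1|uu'|\,M\le4\int_0^1\frac{|u|}{x}\,|u'|\le8\int_0^1|u'|^2 .$$
Together with (5), this gives $\|f\|^2\le8\|f'\|^2$. Thus $H\ge1/8$.

### Every λ ≥ 1/8 is in the spectrum

Write $\lambda=\frac18+\frac{\tau^2}2$ with $\tau\in\mathbb R$. Consider the functions (4) with $s=\sigma+i\tau$ and $\frac12<\sigma\le\frac34$. They belong to $H^1$. As $\sigma\downarrow\frac12$,
$$\lambda_s:=\frac{s(1-s)}2\to\lambda,\qquad \|f_s\|^2\ge\zeta\big(\sigma+\tfrac12\big)\to\infty .$$
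All constants below may depend on $\tau$ but not on $\sigma$.

The function $t^{-(s+1)/2}$ has uniformly bounded variation on $[1,\infty)$, and $|1-s|\ge1/4$. Comparing a sum with an integral therefore gives, uniformly for $0<x\le1$,
$$\sum_{a_n\ge x}a_n^{s+1}=\int_1^{x^{-2}}t^{-(s+1)/2}\,dt+O(1)=\frac{2x^{s-1}}{1-s}+O(1).\tag{6}$$

Let $v\in H^1(G_{1/2})$ have shaft restriction $w$. On each tooth,
$$\Big|a_n^s\int_{e_n}\bar v-a_n^{s+1}\,\overline{w(a_n)}\Big|\le a_n^{\sigma+3/2}\|v'\|_{L^2(e_n)}\le a_n^2\,\|v'\|_{L^2(e_n)} .$$
Since $\sum a_n^4<\infty$, these errors sum to $O(\|v\|_{H^1})$ by Cauchy–Schwarz. The shaft contributes at most $\|v\|$ in absolute value to $\langle f_s,v\rangle$. Using $w(a_n)=\int_0^{a_n}w'$, which holds by (3), and then (6), we get
$$
\begin{aligned}
\langle f_s,v\rangle&=\sum_na_n^{s+1}\int_0^{a_n}\overline{w'}\,dx+O(\|v\|_{H^1})\\
&=\frac2{1-s}\int_0^1x^{s-1}\,\overline{w'}\,dx+O(\|v\|_{H^1}).
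\end{aligned}
$$
Fubini's theorem applies here because $\int_0^{a_n}|w'|\le a_n^{1/2}\|v'\|$ and $\sum a_n^{\sigma+3/2}<\infty$. Multiplying by $\lambda_s$ gives
$$\langle f_s',v'\rangle=\lambda_s\langle f_s,v\rangle+O(\|v\|_{H^1}).\tag{7}$$

Suppose $\lambda$ is not in the spectrum, and take $v=(H-\lambda)^{-1}f_s$. The resolvent is bounded and $\|v'\|^2=\langle f_s+\lambda v,v\rangle$, so $\|v\|_{H^1}\le C\|f_s\|$. By (7),
$$\|f_s\|^2=\langle f_s',v'\rangle-\lambda\langle f_s,v\rangle\le C'|\lambda_s-\lambda|\,\|f_s\|^2+C'\|f_s\| .$$
Dividing by $\|f_s\|^2$ and letting $\sigma\downarrow\frac12$ gives $1\le0$, a contradiction. ∎
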